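\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}

\title{Exponentially Growing Modes of Kerr-AdS$_5\times S^5$ Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Kerr-AdS$_5\times S^5$ has exponentially growing metric perturbations of both superradiant and Gregory-Laflamme type. For two independent angular momenta, we show that the shape modes of $S^5$ are unstable if and only if $\max|\Omega_i|L>1$. For equal angular momenta, we obtain the same threshold for a family of five-dimensional gravitons, and we reduce the Gregory-Laflamme sector to a self-adjoint system. This system gives a sufficient condition for instability in closed form. It also shows that near-extremal black holes of every size are Gregory-Laflamme unstable, in harmonics reaching up to $\ell(\ell+4)=21+15L^2/r_+^2$. For the rotating black string this bound becomes $kr_+=\sqrt{15}$, which exceeds the extremal threshold previously extrapolated from numerical data.
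\end{abstract}

\tableofcontents

\section{Introduction and Summary}

Black holes in AdS$_5\times S^5$ describe thermal states of $\mathcal N=4$ super Yang-Mills theory, and their instabilities signal new phases of that theory. Murata~\cite{Murata} identified two instabilities of the rotating solution with equal angular momenta. One is superradiant. The other is of Gregory-Laflamme type~\cite{GL,HubenyRangamani} and makes the horizon non-uniform on $S^5$. His phase diagram was obtained by locating marginal modes numerically.

The superradiant instability is expected when the horizon generator fails to be timelike outside the horizon~\cite{HawkingReall}. For equal angular momenta it has been studied numerically in~\cite{KLR,CDHLS}, and scalar fields on small black holes were treated by matched expansions in~\cite{AlievDelice}. Two rigorous results are close to ours. Green, Hollands, Ishibashi and Wald~\cite{GHIW} showed that an AdS black hole with an ergoregion has gravitational perturbations of negative canonical energy. This excludes decay, but does not give exponential growth. Dold~\cite{Dold}, following~\cite{SR}, constructed growing Klein-Gordon modes on Kerr-AdS$_4$, for field masses chosen according to the black hole. In supergravity, however, the masses are fixed.

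For the Gregory-Laflamme instability of Kerr-AdS$_5\times S^5$, the results known to us are the numerical onset lines of~\cite{Murata,DSW}. Rotating black strings have also been studied numerically~\cite{DFMRS,DIMSW}. Collingbourne~\cite{Collingbourne} proved the existence of growing modes for the static string. Hollands and Wald~\cite{HW} showed that thermodynamically unstable black branes have negative canonical energy at sufficiently long wavelengths, and Prabhu and Wald~\cite{PW} related negative energy to exponential growth in vacuum gravity. On $S^5$ the wavelength cannot be taken to infinity, so a quantitative estimate is needed. Near-horizon masses of some Kaluza-Klein towers on charged extremal black holes have been computed in~\cite{Eloy,Liu}, without solving the radial problem.

In this paper we prove the existence of growing modes of both types. We set the AdS radius to $L=1$ and write $M^2=\ell(\ell+4)$ for the Kaluza-Klein mass of level $\ell$. All results concern non-extremal black holes.

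Section~\ref{sec:bg} describes the background and the perturbations. In section~\ref{sec:SR} we show that negative energy forces a growing mode, and obtain two results.
\begin{itemize}
\item[\bf I.] Let the angular momenta be arbitrary, and fix $\ell\geq2$. The metric perturbations which deform $S^5$ by a tensor harmonic of level $\ell$ contain a growing mode if and only if $\max(|\Omega_1|,|\Omega_2|)>1$. The same is true of a Klein-Gordon field with any $M^2>0$.
\item[\bf II.] Let the angular momenta be equal, and fix $\ell\geq0$ and the $SU(2)$ spin $J$. For every horizon radius, the graviton sector with $U(1)$ charge $K=J+2$ has no growing mode if $\Omega_H\leq1$, and has one if
\begin{equation}
\Omega_H\geq\frac{J+3+\ell/2}{J+2}\ .\label{eq:II}
\end{equation}
\end{itemize}
In section~\ref{sec:GL} we take equal angular momenta and reduce the Gregory-Laflamme sector to a self-adjoint system. Put $\eta=1/r_+^2$, $Z=1+\eta$ and $\tau_+=\Omega_H^2/Z$.
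\begin{itemize}
\item[\bf III.] Level $\ell\geq1$ has a growing Gregory-Laflamme mode if
\begin{equation}
(1-\tau_+)M^4+\big[(7-8\tau_++4\tau_+^2)Z+3-6\tau_+\big]M^2
<8\big[Z^2-(3-3\tau_++2\tau_+^2)Z+\tau_+\big]\ .\label{eq:III}
\end{equation}
\item[\bf IV.] Suppose that
\begin{equation}
5+\eta\leq \ell(\ell+4)<21+15\eta\ .\label{eq:IV}
\end{equation}
Then the number of growing Gregory-Laflamme modes of level $\ell$ tends to infinity as extremality is approached at fixed $r_+$. Such an $\ell$ exists for every $r_+$.
\end{itemize}
Section~\ref{sec:phase} draws the consequences for the phase diagram, and section~\ref{sec:conc} states what remains open. Two algebraic computations are given in the appendices.

\section{Kerr-AdS$_5\times S^5$ and its perturbations}\label{sec:bg}

\subsection{Perturbations in type IIB supergravity}

The product of the unit $S^5$ with any solution of $R_{\mu\nu}=-4g_{\mu\nu}$ solves type IIB supergravity with five-form flux. We use two standard families of metric perturbations, each of which decouples from all other fields~\cite{KRN,HubenyRangamani,Murata}.

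The \emph{shape modes} are $\delta g_{\alpha\beta}=\phi\,Y_{\alpha\beta}$, where $Y_{\alpha\beta}$ is a transverse traceless harmonic on $S^5$ of level $\ell\geq2$. They obey
\begin{equation}
(\Box-M^2)\phi=0\ .\label{eq:KG}
\end{equation}
The \emph{gravitons} are $\delta g_{\mu\nu}=h_{\mu\nu}Y_\ell$, where $Y_\ell$ is a scalar harmonic. They obey the Fierz-Pauli equation
\begin{equation}
\delta G_{\mu\nu}-6h_{\mu\nu}+\tfrac12M^2(h_{\mu\nu}-g_{\mu\nu}h)=0\ .\label{eq:FP}
\end{equation}
For $\ell\geq1$, its divergence and trace imply $\nabla^\mu h_{\mu\nu}=h=0$.

By a \emph{growing mode} we mean a solution which is not pure gauge, is proportional to $e^{-i\omega t}$ with $\mathrm{Im}\,\omega>0$, is smooth on the future horizon, and has orthonormal components of order $r^{-4-\ell}$ at infinity. Nonzero solutions of (\ref{eq:KG}), and of (\ref{eq:FP}) with $\ell\geq1$, are never pure gauge.

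\subsection{Independent angular momenta}

With $\mathsf s=\sin\theta$ and $\mathsf c=\cos\theta$, the Kerr-AdS$_5$ metric is~\cite{HHT}
\begin{align}
ds^2={}&-\frac{\Delta}{\varrho^2}\Big(dt-\frac{a_1\mathsf s^2}{\Xi_1}d\phi_1-\frac{a_2\mathsf c^2}{\Xi_2}d\phi_2\Big)^2
+\varrho^2\Big(\frac{d\bar r^2}{\Delta}+\frac{d\theta^2}{\Delta_\theta}\Big)\nonumber\\
&+\frac{\Delta_\theta}{\varrho^2}\big(\mathsf s^2e_1^2+\mathsf c^2e_2^2\big)
+\frac{1+\bar r^2}{\bar r^2\varrho^2}\big(a_2\mathsf s^2e_1+a_1\mathsf c^2e_2\big)^2\ .\label{eq:HHT}
\end{align}
Here $e_i=a_i\,dt-(\bar r^2+a_i^2)d\phi_i/\Xi_i$, $\Xi_i=1-a_i^2>0$, and
\begin{gather*}
\varrho^2=\bar r^2+a_1^2\mathsf c^2+a_2^2\mathsf s^2\ ,\qquad
\Delta_\theta=1-a_1^2\mathsf c^2-a_2^2\mathsf s^2\ ,\\
\Delta=\bar r^{-2}(\bar r^2+a_1^2)(\bar r^2+a_2^2)(1+\bar r^2)-2\bar\mu\ .
\end{gather*}
The horizon $\bar r_+>0$ is the largest zero of $\Delta$. We assume that it is simple, so that the temperature $T$ is positive.

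The angles $\hat\phi_i=\phi_i+a_it$ do not rotate at infinity. In terms of them the horizon generator is
\begin{equation}
\chi=\partial_t+\sum_i\Omega_i\partial_{\hat\phi_i}\ ,\qquad
\Omega_i=\frac{a_i(1+\bar r_+^2)}{\bar r_+^2+a_i^2}\ .
\end{equation}
After a change of coordinates $(\bar r,\theta)\to(y,\hat\theta)$, the metric agrees with
\begin{equation}
-(1+y^2)dt^2+\frac{dy^2}{1+y^2}+y^2\big(d\hat\theta^2+\sin^2\hat\theta\,d\hat\phi_1^2+\cos^2\hat\theta\,d\hat\phi_2^2\big)\label{eq:AdS}
\end{equation}
up to orthonormal components of order $y^{-4}$.

We need two familiar facts~\cite{HawkingReall}. First, if $|\Omega_1|>1$, the covector $d\hat\phi_1-\Omega_1dt$ is timelike at large $y$ near $\hat\theta=\pi/2$. This is read off from (\ref{eq:AdS}).

Second, if $|\Omega_1|,|\Omega_2|\leq1$, then $\chi$ is timelike everywhere outside the horizon. Indeed, by (\ref{eq:HHT}) the function $\varrho^2\chi^2/(\bar r^2-\bar r_+^2)$ is linear in $\bar r^2$ at fixed $\theta$, because its poles at $\bar r=0$ cancel. It is negative at $\bar r_+$ and, by (\ref{eq:AdS}), bounded above at infinity. Hence it is negative throughout.

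\subsection{Equal angular momenta}

For $a_1=a_2$ the rotational symmetry is $SU(2)\times U(1)$. We use the coordinates of~\cite{Murata}, with the invariant forms $\sigma^a$ of $SU(2)$:
\begin{gather}
ds^2=-\frac GHdt^2+\frac{dr^2}{G}+\frac{r^2}{4}\big[(\sigma^1)^2+(\sigma^2)^2\big]+r^2H\Big(\frac{\sigma^3}{2}+\Omega\,dt\Big)^2\ ,\\
H=1+\frac{\nu}{r^4}\ ,\qquad G=(1+r^2)H-\frac{2\mu}{r^2}\ ,\qquad \Omega=\frac{2\mu a}{r^4H}\ ,\qquad \nu=2\mu a^2\ ,
\end{gather}
where $0\leq a<1$. We define $\tau=1-1/H$ and $n=3-2\tau$. At the horizon $G(r_+)=0$, and
\begin{equation}
2\mu=r_+^4H_+Z\ ,\qquad \Omega_H^2=\tau_+Z\ ,\qquad
b\equiv\frac{\partial_rG(r_+)}{2r_+}=H_+\big[1+(1-2\tau_+)Z\big]\ .\label{eq:hor}
\end{equation}
The black hole is non-extremal when $b>0$, that is, when $\Omega_H^2<1+\eta/2$.

\section{Superradiant instability}\label{sec:SR}

\subsection{From negative energy to a growing mode}\label{sec:crit}

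In the frame rotating with the horizon, the equations of this section have the form
\begin{equation}
\ddot\phi+2iB\dot\phi+(Q+C)\phi=0\label{eq:abs}
\end{equation}
in a weighted $L^2$ space $\cH$. Here $B$ and $C$ are bounded real functions, and $Q$ is the Friedrichs operator of a real positive form $q$ defined on smooth functions of compact support. Let $\cV$ be the completion of these functions in the norm $q^{1/2}$, and put $U[\phi]=q[\phi]+\langle\phi,C\phi\rangle$. A mode $e^{-i\tilde\omega t}\phi$ satisfies
\begin{equation}
(Q+C+2\tilde\omega B-\tilde\omega^2)\phi=0\ .\label{eq:pencil}
\end{equation}
We make two assumptions.
\begin{itemize}
\item[(a)] $\cV$ embeds in $L^2_{\rm loc}$, multiplication by $C$ is bounded from $\cV$ to $\cH$, and the form $\langle\phi,C\phi\rangle$ is compact on $\cV$.
\item[(b)] For real $\tilde\omega$, (\ref{eq:pencil}) has no nonzero solution in $\cV\cap\cH$.
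\end{itemize}

\medskip\noindent{\bf Criterion.} {\it Equation (\ref{eq:pencil}) has a nonzero solution in $\cV\cap\cH$ with $\mathrm{Im}\,\tilde\omega>0$ if and only if $U$ takes a negative value on $\cV$.}

\medskip
The proof uses Pontryagin spaces, as in the spectral theory of the Klein-Gordon equation in an electric field~\cite{LNT}. We need Naimark's theorem~\cite{Naimark}: a commuting family of unitary operators on a Pontryagin space of negative index $n_-<\infty$ has a common non-positive invariant subspace of dimension $n_-$.

Suppose first that a solution exists. Pairing (\ref{eq:pencil}) with $\phi$ gives a real quadratic equation with roots $\tilde\omega$ and $\tilde\omega^*$. The product of the roots gives $U[\phi]=-|\tilde\omega|^2\|\phi\|^2<0$.

Conversely, suppose that $U$ takes a negative value. For $B=C=0$, (\ref{eq:abs}) generates a unitary group on the data $(\phi,\dot\phi)\in\cV\oplus\cH$. By (a), the terms with $B$ and $C$ are a bounded perturbation of its generator. We therefore have a strongly continuous group $e^{tS}$, which conserves the energy $U[\phi]+\|\dot\phi\|^2$.

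The energy is the squared norm plus a compact form. Its negative index $n_-\geq1$ is thus finite, and so is the dimension of its null space
\[
\mathcal N=\{(\phi,0):\phi\in\cV,\ (Q+C)\phi=0\}\ .
\]
The group fixes $\mathcal N$ pointwise and acts unitarily on the quotient, which is a Pontryagin space. By Naimark's theorem the quotient has a nonzero invariant subspace of finite dimension. Its preimage is finite-dimensional and invariant, so it lies in the domain of $S$. Hence $S$ has an eigenvector $(\phi,\dot\phi)\notin\mathcal N$ modulo $\mathcal N$.

If the eigenvalue were zero, $S(\phi,\dot\phi)\in\mathcal N$ would give $\dot\phi\in\cV\cap\cH$ and $(Q+C)\dot\phi=0$. Then $\dot\phi=0$ by (b). The second component of $S(\phi,\dot\phi)$ would give $(Q+C)\phi=0$, which contradicts $(\phi,\dot\phi)\notin\mathcal N$.

The eigenvalue $-i\tilde\omega$ is therefore nonzero. Adding an element of $\mathcal N$, we obtain a true eigenvector, and so a solution of (\ref{eq:pencil}) in $\cV\cap\cH$. By (b), $\tilde\omega$ is not real. After complex conjugation if necessary, $\mathrm{Im}\,\tilde\omega>0$. This proves the criterion.

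\subsection{Shape modes with independent angular momenta}

We use the angles $\tilde\phi_i=\hat\phi_i-\Omega_it$, for which $\partial_t=\chi$, and take $\phi\propto e^{im_1\tilde\phi_1+im_2\tilde\phi_2}$. Then $\omega=\tilde\omega+m_i\Omega_i$. Let $N$, $N^i$ and $dV$ be the lapse, shift and volume element of the slices of constant $t$. Equation (\ref{eq:KG}) takes the form (\ref{eq:abs}) with
\begin{equation}
\cH=L^2(dV/N)\ ,\quad q=\int N\big(|\vec\nabla\phi|^2+M^2|\phi|^2\big)dV\ ,\quad B=-m_iN^i\ ,\quad C=-B^2\ .
\end{equation}

The function $B$ is bounded and is $O(N^2)$ at the horizon, while $N\to\infty$ at infinity. Thus $B^2/N^2$ tends to zero at both ends. Since $q\geq M^2\int N|\phi|^2dV$, assumption (a) follows from Rellich's theorem on compact subsets.

Assumption (b) and the regularity of the modes follow from separability. At fixed $\omega$ and $m_i$, the operator $\varrho^2(\Box-M^2)$ is the sum of a radial and an angular operator~\cite{KL}. The radial equation has regular singular points at the two ends, with behaviours
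\begin{equation}
(\bar r-\bar r_+)^{\mp i\tilde\omega/4\pi T}\qquad\text{and}\qquad \bar r^{\,-4-\ell},\ \ \bar r^{\,\ell}\ .\label{eq:exps}
\end{equation}
The angular operator is a self-adjoint Sturm-Liouville operator with quadratically growing eigenvalues, plus a bounded potential which contains all the dependence on $\omega$. Keldysh's theorem~\cite{GK} says that the generalized eigenfunctions of such an operator are complete, also for complex $\omega$.

Let $\phi\in\cV\cap\cH$ be a nonzero solution of (\ref{eq:pencil}). It is smooth in the exterior by ellipticity. Choose a generalized eigenfunction $\mathsf S$, of lowest rank in its Jordan chain, for which $\mathsf R(\bar r)=\int\phi\,\mathsf S\,\mathsf s\,\mathsf c\,d\theta$ is not identically zero. Then $\mathsf R$ solves the radial equation. It is square integrable with weight $1/(\bar r-\bar r_+)$ at the horizon and with weight $\bar r^3$ at infinity.

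For real $\tilde\omega$, including zero, this is incompatible with (\ref{eq:exps}), so (b) holds. For $\mathrm{Im}\,\tilde\omega>0$ it selects the solution $(\bar r-\bar r_+)^{-i\tilde\omega/4\pi T}\times(\text{analytic})$, which is the one regular on the future horizon, and the falloff $\bar r^{\,-4-\ell}$. The product of $\mathsf R$ with the angular eigenfunction of the same eigenvalue is then a growing mode.

It remains to find the sign of $U$. With $\zeta=m_1d\tilde\phi_1+m_2d\tilde\phi_2$ we have
\begin{equation}
U=\int N\Big[g^{\bar r\bar r}|\partial_{\bar r}\phi|^2+g^{\theta\theta}|\partial_\theta\phi|^2+(M^2+\zeta_\mu\zeta^\mu)|\phi|^2\Big]dV\ .
\end{equation}
If $\max|\Omega_i|\leq1$, then $\zeta$ annihilates the timelike vector $\chi$. Hence $\zeta_\mu\zeta^\mu\geq0$ and $U\geq0$.

If $|\Omega_1|>1$, put $m_2=0$ and fix a profile in $(\bar r,\theta)$, supported away from the axes in the region where $d\tilde\phi_1$ is timelike. Then $U=c_0-c_1m_1^2$ with $c_1>0$, so there is a growing mode for every sufficiently large $|m_1|$. The case $|\Omega_2|>1$ is the same. We have used only $M^2>0$, and Result I follows.

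\subsection{Gravitons with equal angular momenta}\label{sec:grav}

Murata~\cite{Murata} showed that the perturbation $r^2\psi(r)e^{-i\omega t}D_J\,\sigma^+\sigma^+Y_\ell$ is gauge invariant and decouples. Here $\sigma^+=(\sigma^1-i\sigma^2)/2$, and $D_J$ is a Wigner function of spin $J$ and maximal $U(1)$ charge. His master variable is $r^{3/2}H^{1/4}\psi$. With $m=2(J+2)\geq4$, his master equation reads
\begin{equation}
-\frac1{r^3}\partial_r\big(r^3G\,\partial_r\psi\big)+\Big(M^2+\frac{m^2}{Hr^2}-\frac{2m}{r^2}\Big)\psi=\frac HG(\omega-m\Omega)^2\psi\ .\label{eq:master}
\end{equation}
This is (\ref{eq:pencil}) with $\tilde\omega=\omega-m\Omega_H$, $\cH=L^2(r^3H\,dr/G)$, and
\[
q=\int r^3\Big[G|\partial_r\psi|^2+\Big(M^2+\frac{m^2}{Hr^2}\Big)|\psi|^2\Big]dr\ ,\quad
B=m(\Omega-\Omega_H)\ ,\quad C=-B^2-\frac{2mG}{Hr^2}\ .
\]

Put $u=r^2$. Expanding $\int r^3G|\partial_r\psi+2\psi/r|^2dr\geq0$ gives
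\begin{equation}
\int r^3G|\partial_r\psi|^2dr\geq4\int r^3(\partial_uG)|\psi|^2dr\ ,\qquad
\partial_uG=1+\frac{(2\mu-\nu)u-2\nu}{u^3}\ .\label{eq:Hardy}
\end{equation}
The function $u^3\partial_uG$ is increasing and is positive at the horizon, so $q$ controls $\int r^3|\psi|^2dr$. By the Cauchy-Schwarz inequality it also controls $|\psi|^2/|\ln(r-r_+)|$ near the horizon. Since $HC/G$ is bounded and vanishes at infinity, (a) holds. The exponents of (\ref{eq:master}) are those in (\ref{eq:exps}), so (b) and regularity follow as before.

Factoring $G=(u-u_+)P/u$, we find
\begin{gather}
U=\int r^3\Big[G|\partial_r\psi|^2+\Big(M^2+\frac{m^2w-2m}{u}\Big)|\psi|^2\Big]dr\ ,\\
w=-\frac{\chi^2}{G}=\frac{1+(1-\Omega_H^2)(u+u_+)}{P}\ ,\qquad P=1+u+u_+-\frac{\nu}{uu_+}>0\ .
\end{gather}

\paragraph{Stability for $\Omega_H\leq1$.}
In this range $w\geq1/P\geq1/(1+2u)$ and $\nu\leq u_+^3$. Since $(2\mu-\nu)u_+=u_+^2+u_+^3+\nu$, we also have $\partial_uG\geq1$. By (\ref{eq:Hardy}),
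\begin{equation}
U\geq\int r\Big[4u+\frac{m^2}{1+2u}-2m\Big]|\psi|^2dr\ .
\end{equation}
For $u\geq1/2$ the bracket is at least $4u-(1+2u)\geq0$. For $u\leq1/2$ it is at least $m^2/2-2m\geq0$. Hence there is no growing mode.

\paragraph{Instability.}
For any $\Omega_H$ we have $G<1+u$ outside the horizon, and
\begin{equation}
w=1-\frac{\Omega_H^2u}{1+u}-\frac{\nu(u-u_+)}{u_+^2\,u(1+u)P}\leq1-\frac{\Omega_H^2u}{1+u}\ .
\end{equation}
We take the trial function $\psi_0=r^{m-2}(1+r^2)^{-\omega_0/2}$ with $\omega_0=m+\ell+2$. It solves (\ref{eq:master}) in pure AdS with $\omega=\omega_0$. It belongs to $\cV$ although it does not vanish at the horizon, because a cutoff varying slowly in $\ln(r-r_+)$ has arbitrarily small gradient energy.

The two inequalities and an integration by parts give
\begin{equation}
U[\psi_0]<(\omega_0^2-m^2\Omega_H^2)\int_{r_+}^\infty\frac{r^3\psi_0^2}{1+r^2}dr-\Big[r^3(1+r^2)\psi_0\,\partial_r\psi_0\Big]_{r_+}\ .
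\end{equation}
Condition (\ref{eq:II}) says $m\Omega_H\geq\omega_0$, so the first term is non-positive. The second is non-positive if $m-2\geq(\ell+4)u_+$. This is automatic: non-extremality gives $(\ell+2)/m\leq\Omega_H-1<1/(4u_+)$, and hence $m-2\geq m/2>(2\ell+4)u_+$.

Thus $U[\psi_0]<0$, which proves Result II. The right-hand side of (\ref{eq:II}) appeared in~\cite{Murata} as the onset in the limit $r_+\to0$. We have shown that it bounds the onset for every $r_+$.

\section{Gregory-Laflamme instability}\label{sec:GL}

We now study the $SU(2)\times U(1)$ invariant solutions of (\ref{eq:FP}) with $\ell\geq1$, keeping their time dependence. For the static string, the analogous sector reduces to one Schr\"odinger equation~\cite{HM,Collingbourne}. Here there are three coupled fields.

\subsection{Perturbation equations}

The general invariant metric is
\begin{equation}
ds^2=\frac{-N^2dt^2+\Lambda^2(dz+\beta\,dt)^2}{\rho^2}
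+\rho^2\Big[\frac{e^{2\gamma}}4\big((\sigma^1)^2+(\sigma^2)^2\big)+e^{-4\gamma}\Big(\frac{\sigma^3}2+A\Big)^2\Big]\ ,
\end{equation}
where $A=A_tdt+A_zdz$ and all functions depend on $(t,z)$. A prime denotes $\partial_z$, and $\Phi=\rho^3$. Up to total derivatives, the Einstein-Hilbert Lagrangian is
\begin{align}
\mathcal L={}&-\frac2N(\dot\Phi-\beta\Phi')\big(\dot\Lambda-(\beta\Lambda)'\big)+\frac{2N'\Phi'}{\Lambda}
+\frac{6\Phi\Lambda}{N}(\dot\gamma-\beta\gamma')^2-\frac{6\Phi N}{\Lambda}\gamma'^2\nonumber\\
&+N\Lambda V+\cJ(\dot A_z-A_t')\ ,\label{eq:EH}\\
V={}&12\rho+\frac{8e^{-2\gamma}-2e^{-8\gamma}}{\rho}-\frac12v\cJ^2\ ,\qquad v=\frac{e^{4\gamma}}{\rho^7}\ .
\end{align}
The auxiliary field $\cJ$ measures the angular momentum. Eliminating it gives the usual Maxwell term for $A$.

On the background we choose $z=\Phi=r^3\sqrt H$. Then $\beta=0$, $e^{-6\gamma}=H$, $A=\Omega\,dt$ and $\cJ=8\mu a$. We define
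\begin{equation}
E=N\Lambda\ ,\quad f=\Lambda^{-2}\ ,\quad F=Ef\ ,\quad p=z\gamma'\ ,\quad \varpi=\frac{N'}N\ ,\quad \varepsilon=2f\Big(\varpi-\frac1{3z}\Big)\ .
\end{equation}
The background equations include $E'/E=6p^2/z$, $12(Fp)'=-EV_\gamma$ and $A_t'=-Ev\cJ$. Explicitly,
\begin{equation}
\begin{gathered}
\rho E\,dz=r^3dr\ ,\qquad \rho zE=\frac{r^4}{n}\ ,\qquad F=r^2nG\ ,\qquad p=\frac{2\tau}{3n}\ ,\qquad v\cJ^2=16\rho\,\Omega^2\ ,\\
zE\varepsilon=2(r^4+\nu)+4\mu(1-2\tau)\ ,\qquad
V_{\gamma\gamma}=32\rho\Big(\frac{1-4H}{r^2}-4\Omega^2\Big)\ .
\end{gathered}\label{eq:explicit}
\end{equation}
It follows that $(zE\varepsilon)'=E(8\rho+v\cJ^2)>0$. Since $zE\varepsilon=2r_+^4b$ at the horizon, $\varepsilon$ is non-negative in the exterior, also at extremality. Finally we put
\begin{equation}
W=M^2\rho\ ,\quad D=2W+\varepsilon>0\ ,\quad \kappa=\tfrac43(M^2+3)\ ,\quad
\Sigma\equiv\frac{(zED)'}{E}=2\kappa\rho+12Wp^2+v\cJ^2\ .\label{eq:Sigma}
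\end{equation}

The perturbations are $\alpha=\delta N/N$, $\lambda=\delta\Lambda/\Lambda$, $\beta$, $\xi=\delta\Phi$, $\delta\gamma$, $\delta A$ and $j=\delta\cJ$. We write $d=\xi/3z$, and we replace $\delta\gamma$ and $\lambda$ by
\begin{equation}
s=\delta\gamma-\frac{p\,\xi}{z}\ ,\qquad k=2F\Big(\lambda-\xi'+\frac{f'}{2f}\xi-6ps\Big)\ .\label{eq:sk}
\end{equation}
The quadratic part of (\ref{eq:EH}) is gauge invariant. We may therefore expand it at $\delta\Phi=0$ and restore $\xi$ by a radial diffeomorphism. This gives
\begin{align}
\mathcal L_2={}&\Big(\alpha+\frac{k}{2F}+6ps-\varpi\xi\Big)(k'-Ev\cJ j)+\frac{(\beta-\dot\xi)\dot k}{F^2}+12pks'+\frac{6z}{F}\dot s^2-6zFs'^2\nonumber\\
&-72(Fp^2)'s^2+\tfrac12EV_2(s,j)+j(\delta\dot A_z-\delta A_t')+Ev\cJ\xi j'\ ,\label{eq:L2}
\end{align}
where $V_2(s,j)=V_{\gamma\gamma}s^2-8v\cJ sj-vj^2$. The mass term $-\frac14M^2\sqrt{-g}\,(h_{\mu\nu}h^{\mu\nu}-h^2)$ is
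\begin{equation}
\mathcal L_M=WE\Big[2\alpha\lambda+\frac{\beta^2}{2F^2}+4d(\alpha+\lambda)-4d^2-6\,\delta\gamma^2\Big]+\frac{W}{2zv}\Big(\frac{\delta A_t^2}{F}-F\delta A_z^2\Big)\ .
\end{equation}
The symmetry group is compact, so varying $\mathcal L_2+\mathcal L_M$ gives all components of (\ref{eq:FP}).

The fields $\beta$ and $\delta A$ are determined by their own equations,
\begin{equation}
\beta=-\frac{\dot k}{WE}\ ,\qquad \delta A=-\frac{zv}{W}\Big(Fj'\,dt+\frac{\partial_tj}{F}\,dz\Big)\ ,\label{eq:aux}
\end{equation}
and $\alpha$ imposes the constraint
\begin{equation}
k'-Ev\cJ j+2WE(\lambda+2d)=0\ .\label{eq:con}
\end{equation}
By (\ref{eq:sk}), derivatives enter (\ref{eq:con}) only through the combination
\begin{equation}
X=k+2WE\xi\equiv zED\,x\ .
\end{equation}
The constraint can therefore be solved algebraically:
\begin{gather}
\xi=z\Big(x+\frac{fR}{W}\Big)\ ,\qquad k=zE(\varepsilon x-2fR)\ ,\label{eq:solve}\\
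R\equiv\frac{X'/E+12Wps-v\cJ j}{zD}=x'+\frac{\Pi}{zD}\ ,\qquad \Pi\equiv\Sigma x+12Wps-v\cJ j\ .\label{eq:R}
\end{gather}
Since $D>0$, the equation for $\xi$ at fixed $X$ determines $\alpha$. Thus the invariant solutions of (\ref{eq:FP}) correspond one-to-one to the solutions of a reduced system for three unconstrained fields, $\varphi=(x,s,j)$.

We carry out the substitution in appendix~\ref{app:red}. The reduced Lagrangian is
\begin{equation}
\mathcal L_{\rm red}=\frac zF|\dot\varphi|^2-\cU_0\ ,\qquad
|(x,s,j)|^2=\frac{\kappa}{M^2}x^2+6(s+px)^2+\frac{v}{2W}(j-\cJ x)^2\ ,\label{eq:red}
\end{equation}
where, with $\Theta=\Sigma-(6p^2+\frac13)D$,
\begin{align}
\cU_0={}&zF\,|(R,s',j')|^2+zE\Theta\,xR-zER\big[12p(D-W)s+12fp's+v\cJ j\big]\nonumber\\
&-zEx\big[12p(D-W)s'+12Wp's+v\cJ j'\big]\nonumber\\
&+\big[72(Fp^2)'+(6+72p^2)WE\big]s^2-\tfrac12EV_2(s,j)\ .\label{eq:U0}
\end{align}
The kinetic term is positive for every black hole and every $\ell\geq1$.

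To treat the horizon, we subtract the derivative of
\begin{equation}
\cB=zE\Big\{\tfrac12\Theta x^2-x\big[12p(D-W)s+v\cJ j\big]\Big\}\ .
\end{equation}
By (\ref{eq:R}), this removes every derivative term which lacks a factor of $F$:
\begin{equation}
\cU\equiv\cU_0-\cB'=zF\,|(R,s',j')|^2-12zFp'sR+E\,\cM(x,s,j)\ .\label{eq:U}
\end{equation}
Here $\cM$ is an algebraic quadratic form whose coefficients are analytic at the horizon. It is written out in appendix~\ref{app:NH}. The potential energy is $U=\int\cU\,dz$.

\subsection{Growing modes and boundary conditions}\label{sec:modes}

The equations of motion are $\ddot\varphi=-\mathcal A\varphi$, where $\mathcal A$ is the operator of the form $U$ in the Hilbert space with squared norm $\int r^3(H/G)|\varphi|^2dr$. Near the horizon, in the tortoise coordinate $r_*=\int dz/F$, it equals $-\partial_{r_*}^2$ up to exponentially small terms.

At infinity, the couplings between $x$, $s$ and $j/r^4$ are of relative order $r^{-4}$. The leading part of $U$ is
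\begin{equation}
\int\Big\{\frac{\kappa}{M^2}\,\frac{(r\partial_r\bar x)^2+M^2\bar x^2}{r^5}+6r^3\big[(r\partial_rs)^2+M^2s^2\big]+\frac{(r\partial_rj)^2+M^2j^2}{2M^2r^5}\Big\}dr\ ,
\end{equation}
where $\bar x=r^4x$. This is positive and confining. It gives each of $x$, $s$ and $j/r^4$ the two behaviours $r^{\ell}$ and $r^{-4-\ell}$.

Hence $U$ is bounded below, and the Friedrichs extension of $\mathcal A$ has no negative essential spectrum. By the min-max principle, the number of negative eigenvalues $-\Gamma^2$ equals the largest dimension of a space of test functions on which $U<0$. Self-adjointness also shows that growing modes in this sector have purely imaginary frequency.

We check that each eigenfunction, multiplied by $e^{\Gamma t}$ with $\Gamma>0$, gives a growing mode of the metric. At infinity it has the falloff $r^{-4-\ell}$. Equations (\ref{eq:aux})--(\ref{eq:solve}), and the trace condition $h=2(\alpha+\lambda+d)=0$, give the same falloff for all orthonormal components of $h_{\mu\nu}$.

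At the horizon the system has a regular singular point with exponents $\pm\Gamma/4\pi T$. Square integrability gives $\varphi=e^{\Gamma(t+r_*)}\times(\text{analytic})$, which is smooth on the future horizon. The vector $F\partial_z$ and the one-form $F\,dt$ are smooth there, so $\xi$, $k$ and $\delta\gamma$ are smooth. So is $\delta A$, which by (\ref{eq:aux}) is proportional to the two-dimensional dual of $dj$. The contraction of $\partial_t$ with the perturbed two-metric is
\begin{equation}
-2N^2\alpha\,dt+\Lambda^2\beta\,dz=-\frac1W\Big(Fk'\,dt+\frac{\dot k}{F}\,dz\Big)+E\Big(\frac{v\cJ j}{W}-2d\Big)F\,dt\ ,
\end{equation}
which is smooth for the same reasons.

In ingoing coordinates only $h_{zz}$ is left, and $h=0$ shows that it has at most a simple pole. The $z$ component of $\nabla^\mu h_{\mu\nu}=0$ says that $(\Gamma+\frac32F'+F\partial_z)h_{zz}$ is regular. The residue of $h_{zz}$, multiplied by $\Gamma+\frac12F'(z_+)>0$, must then vanish. Thus $h_{\mu\nu}$ is smooth, and we only have to find test functions with $U<0$.

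\subsection{An instability condition in closed form}

We choose a trial function modelled on a change of the black hole parameters, in the spirit of~\cite{HW}:
\begin{equation}
s=c\,p\ ,\qquad j=\text{const}\ ,\qquad R=0\ .
\end{equation}
The last condition reads $X'=E(v\cJ j-12Wcp^2)$, so the free parameters are $c$, $j$ and $X(z_+)$. The fields $x$, $s$ and $j/r^4$ are smooth at the horizon and are $O(r^{-4})$ at infinity. By (\ref{eq:U}), they can be cut off as in section~\ref{sec:grav} with an arbitrarily small change in $U=\cB(z_+)+\int\cU_0\,dz$.

For this choice, (\ref{eq:U0}) becomes
\begin{align}
\cU_0={}&-6cX(p^2)'+(6+72p^2)WEc^2p^2+4cjEv\cJ p+\tfrac12Evj^2\nonumber\\
&+c^2\Big[6zFp'^2+72(Fp^2)'p^2-\tfrac12EV_{\gamma\gamma}p^2\Big]\ .
\end{align}
Substitution of (\ref{eq:explicit}) shows that the last bracket is the derivative of $6zFpp'-4(6\mu-\nu)p^2$. When the first term is integrated by parts, the terms in $Wp^4$ cancel. The remaining integrals are elementary:
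\begin{equation}
\int\rho Ep^2dz=\frac{\nu p_+}{18}\ ,\qquad \int Ev\cJ\,dz=\Omega_H\ ,\qquad \int Ev\cJ(4p+6p^2)\,dz=2p_+\Omega_H\ .
\end{equation}
For the rest of this subsection all quantities are evaluated at the horizon. We obtain
\begin{equation}
U=zE\Big[\tfrac12\Theta x^2-x(6p\varepsilon s+v\cJ j)\Big]+\Omega_H\Big(\frac{j^2}{2\cJ}+2js\Big)+\Big[4(6\mu-\nu)+\tfrac12M^2(3r_+^4+\nu)\Big]s^2\ .
\end{equation}
The minimum over $j$ is at $j/\cJ=4x/(Hn)-2s$. Using (\ref{eq:hor}), its value is
\begin{equation}
\frac{U}{r_+^4H}=A_1\frac{x^2}{n^2}+2A_2\frac{xs}{n}+A_3s^2\ ,
\end{equation}
where
\begin{equation}
\begin{gathered}
A_1=n(1-\tau)M^2+9-16\tau+4\tau^2-(1-4\tau^2)nZ\ ,\\
A_2=4\tau(nZ-1)\ ,\qquad A_3=\tfrac12nM^2+4(nZ-\tau)\ .
\end{gathered}
\end{equation}
This form takes a negative value if $A_1A_3-A_2^2<0$. On expansion, $2(A_1A_3-A_2^2)/n^2$ is the left-hand side of (\ref{eq:III}) minus its right-hand side.

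For $a=0$ we take $s=j=0$. The condition is then $(M^2+2)r_+^2<1$, which is (\ref{eq:III}) at $\tau_+=0$. This proves Result III.

Thermodynamics provides a check. The right-hand side of (\ref{eq:III}) is a positive multiple of $-(\partial T/\partial r_+)_{\Omega_H}$. In the formal limit $M\to0$, our condition therefore holds exactly when the temperature decreases with $r_+$ at fixed $\Omega_H$. This is the relation to thermodynamic instability expected from~\cite{GM,HW}.

\subsection{Near-extremal black holes}

It was conjectured in~\cite{DR} that an axisymmetric mode which violates the AdS$_2$ Breitenlohner-Freedman bound destabilizes the full black hole. For vacuum gravity this was proved at the level of canonical energy in~\cite{HI}. We apply the same idea to (\ref{eq:U}), where it yields growing modes.

At extremality, $\Omega_H^2=1+\eta/2$ and $G\simeq4(3+\eta)(r-r_+)^2$. We show in appendix~\ref{app:NH} that, at the degenerate horizon,
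\begin{equation}
\cM=\frac{(2\kappa\rho x-v\cJ\hat\jmath)^2}{2W}-\frac53\kappa\rho x^2+6W\hat s^2-\frac12V_2(\hat s,\hat\jmath)\ ,\qquad \hat s=s+px\ ,\quad\hat\jmath=j-\cJ x\ ,\label{eq:Mext}
\end{equation}
with $V_{\gamma\gamma}=-(384+288\eta)\rho$.

Take $\varphi=\varphi_0\,(r-r_+)^{-1/2}g(l)$, where $l=\ln(r-r_+)$, $\varphi_0$ is constant and $g$ has compact support. As the support is translated to $l=-\infty$, (\ref{eq:U}) gives
\begin{equation}
U\to r_+^3\int\Big[4(3+\eta)|\varphi_0|^2(\partial_lg)^2+\mathcal K(\varphi_0)\,g^2\Big]dl\ ,\qquad
\mathcal K(\varphi_0)=\frac{\cM(\varphi_0)}{\rho}+(3+\eta)|\varphi_0|^2\ .
\end{equation}
In the variables $(x,\sqrt{v/\rho}\,\hat\jmath,\hat s)$, and with $\vartheta=M^2+3+\eta$, the matrix of $\mathcal K$ is
\begin{equation}
\begin{pmatrix}
\kappa(\vartheta+8)/M^2&-4\kappa\Omega_H/M^2&0\\
-4\kappa\Omega_H/M^2&(\vartheta+16\Omega_H^2)/2M^2&8\Omega_H\\
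0&8\Omega_H&6(\vartheta+32+24\eta)
\end{pmatrix}.
\end{equation}
Its determinant factorizes:
\begin{equation}
\det\mathcal K=\frac{3\kappa}{M^4}\big(M^2-21-15\eta\big)\big[M^4+(22+18\eta)M^2-15(3+\eta)^2\big]\ .\label{eq:det}
\end{equation}
The last factor increases with $M^2$, and it equals $32\eta+4\eta^2>0$ at $M^2=5+\eta$. Hence $\det\mathcal K<0$ in the range (\ref{eq:IV}), and we can choose $\varphi_0$ with $\mathcal K(\varphi_0)<0$.

A slowly varying $g$ then makes $U$ negative. By translating it we obtain any prescribed number of such test functions, with disjoint compact supports in $r>r_+$. On these supports the coefficients of $U$ depend continuously on the black hole parameters. The same functions therefore have $U<0$ for all black holes sufficiently close to extremality. By section~\ref{sec:modes}, these black holes have at least that many growing modes.

Finally, let $\ell$ be the smallest level with $\ell(\ell+4)\geq5+\eta$. Then $\ell\geq2$, and
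\[
\ell(\ell+4)\leq\tfrac{12}5(\ell-1)(\ell+3)<\tfrac{12}5(5+\eta)<21+15\eta\ .
\]
This completes the proof of Result IV.

\paragraph{The rotating black string.}
The argument also applies with zero cosmological constant, where $M$ is the wavenumber along the six-dimensional equal-spin Myers-Perry string. We drop the term $12\rho$ in $V$, so that $\kappa=4M^2/3$. The form $U$ is again positive near infinity, and eigenfunctions with negative eigenvalue decay exponentially there. The two factors in (\ref{eq:det}) become $M^2-15\eta$ and $M^4+18\eta M^2-15\eta^2$. Thus every wavenumber with
\begin{equation}
4\sqrt6-9<M^2r_+^2<15
\end{equation}
is unstable sufficiently close to extremality.

In~\cite{DIMSW} the threshold was found numerically to be $Mr_+\simeq3.767$ at $\Omega_H/\Omega_H^{\rm ext}\simeq0.999996$, and it was extrapolated to $3.783$ at extremality. Our result is compatible with the computed value. It shows that the extrapolated value is too small, since the unstable wavenumbers extend to $\sqrt{15}\simeq3.873$.

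\section{Phase structure}\label{sec:phase}

By Result I, every non-extremal Kerr-AdS$_5\times S^5$ black hole with $\max|\Omega_i|>1$ has infinitely many growing metric perturbations. For equal angular momenta, Result II shows that the five-dimensional vacuum Einstein equations already have such modes. It confines the onset for spin $J$ to the strip $1\leq\Omega_H\leq1+(1+\ell/2)/(J+2)$. The convergence of the onset lines to $\Omega_H=1$, seen numerically in~\cite{Murata}, therefore holds uniformly in $r_+$.

For $\ell=1$, condition (\ref{eq:III}) becomes
\begin{equation}
(8Z+5)(Z-8)+\tau_+\big[(64-36\tau_+)Z+63\big]>0\ .
\end{equation}
Thus every black hole with equal angular momenta and $r_+<1/\sqrt7\simeq0.378$ is Gregory-Laflamme unstable, and rotation enlarges this range. The condition is sufficient but not necessary: the numerical onset at $\Omega_H=0$ is $r_+=0.4402$~\cite{Murata}.

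Result IV covers the opposite edge of the diagram. Near extremality, the levels $\ell=2$ and $3$ are unstable for arbitrarily large $r_+$. A level $\ell\geq4$ is unstable there when
\begin{equation}
\frac{1}{(\ell+5)(\ell-1)}\leq r_+^2<\frac{15}{(\ell+7)(\ell-3)}\ .
\end{equation}
Consequently the region in which both instabilities occur contains all black holes with $r_+<1/\sqrt7$ and $\Omega_H>1$, together with a neighbourhood of the entire extremal line.

\section{Conclusions and Discussions}\label{sec:conc}

We have proved that both instabilities of Kerr-AdS$_5\times S^5$ are realized by exponentially growing modes. For the shape modes of $S^5$, the superradiant threshold is exact for arbitrary angular momenta. For equal angular momenta, the Gregory-Laflamme problem is equivalent to finding the sign of the explicit quadratic form (\ref{eq:U}).

We have not proved that any black hole is stable against all supergravity perturbations. Results III and IV are sufficient conditions. In particular, we have not excluded bound states outside the throat with $M^2\geq21+15\eta$. Better trial functions in (\ref{eq:U}) would improve (\ref{eq:III}) systematically.

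Our results for gravitons assume equal angular momenta. Recent separations of variables for gravitational and massive spin-2 fields~\cite{Sep1,Sep2} may help to remove this restriction.

\appendix

\section{Reduction of the Lagrangian}\label{app:red}

We write $\simeq$ for equality up to total derivatives, and use
\begin{equation}
\frac{W'}{W}=\frac1{3z}\ ,\quad \frac{E'}{E}=\frac{6p^2}{z}\ ,\quad \frac{F'}{F}=2\varpi-\frac{6p^2}{z}\ ,\quad
\varpi=\frac{D-2W}{2f}+\frac1{3z}\ ,\quad (zED)'=E\Sigma\ .\label{eq:ids}
\end{equation}

After (\ref{eq:aux}) is inserted, the terms with time derivatives are
\begin{equation}
-\frac{\dot k\dot X}{2WEF^2}+\frac{6z}{F}\dot s^2+\frac{zv}{2WF}(\partial_tj)^2\ .
\end{equation}
By (\ref{eq:solve}), (\ref{eq:R}) and (\ref{eq:ids}), the first of them is
\begin{equation}
\frac{z^2D}{WF}\,\dot x\Big(\dot x'-\frac{\varepsilon}{2f}\dot x\Big)+\frac{z}{WF}\dot x\dot\Pi
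\simeq\frac{z}{WF}\Big(\dot x\dot\Pi-\frac12\Sigma\dot x^2\Big)\ .
\end{equation}
Completing the squares with (\ref{eq:Sigma}) gives the kinetic term of (\ref{eq:red}).

The multiplier $\alpha$ drops out on the constraint, and the remaining terms are
\begin{align}
\mathcal L_{\rm st}={}&(k'-Ev\cJ j)\Big(\frac k{2F}+6ps-\varpi\xi\Big)+12pks'+Ev\cJ\xi j'\nonumber\\
&+WE\big[4d\lambda-4d^2-6(s+p\xi/z)^2\big]+\mathcal L_0\ ,\\
\mathcal L_0={}&-6zFs'^2-\frac{zvF}{2W}j'^2-72(Fp^2)'s^2+\tfrac12EV_2(s,j)\ .
\end{align}
We express $\lambda$ by (\ref{eq:sk}), put $k=X-2WE\xi$, and integrate $\xi'$ and $XX'$ by parts. This gives
\begin{align}
\mathcal L_{\rm st}\simeq{}&\mathcal L_0-6WEs^2-\frac{WE}{2f}\Big(\frac\Sigma z-2\varpi D\Big)\xi^2-E\xi(12Wps'-v\cJ j')+WE\Big(12p'-\frac{4p}{z}\Big)\xi s\nonumber\\
&-Ev\cJ j\Big[6ps-\Big(\frac Wf+\varpi\Big)\xi+\frac{X}{2F}\Big]+X'(6ps-\varpi\xi)+12pXs'\nonumber\\
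&+\frac{F'X^2}{4F^2}-\frac Wf\Big(\frac{F'}{F}-\frac2{3z}\Big)\xi X\ .
\end{align}
We add the total derivative $(\varepsilon X^2/4FD)'$ and substitute
\[
X=zEDx\ ,\qquad \xi=z(x+fR/W)\ ,\qquad X'=E(zDR-12Wps+v\cJ j)\ .
\]
With (\ref{eq:ids}), the terms collect as follows.
\begin{itemize}
\item The coefficient of $x^2$ vanishes, and that of $xR$ is $-zE\Theta$.
\item The terms in $R^2$, $Rs'$ and $Rj'$ are $-\frac{zF}{2W}\big[\Sigma R^2+2R(12Wps'-v\cJ j')\big]$. With the first two terms of $\mathcal L_0$ they form $-zF|(R,s',j')|^2$.
\item The terms in $Rs$ and $Rj$ are $zER\,[12p(D-W)s+12fp's+v\cJ j]$.
\item The other terms linear in $x$ are $zEx\,[12p(D-W)s'+12Wp's+v\cJ j']$.
\item The two new terms in $sj$ cancel, and $6psX'$ contributes $-72WEp^2s^2$.
\end{itemize}
Together with $-6WEs^2$ and the rest of $\mathcal L_0$, these terms sum to $-\cU_0$.

\section{The potential at a degenerate horizon}\label{app:NH}

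From (\ref{eq:U0}) and (\ref{eq:U}),
\begin{align}
\cM={}&\frac{\Pi}{D}\big[\Theta x-12p(D-W)s-v\cJ j\big]-12zWp'xs-\frac1E\frac{\partial\cB}{\partial z}\nonumber\\
&+\Big[\frac{72(Fp^2)'}{E}+(6+72p^2)W\Big]s^2-\tfrac12V_2(s,j)\ ,\label{eq:Mgen}
\end{align}
where $\cB$ is differentiated at fixed $x$, $s$ and $j$. Put $e=v\cJ^2$. At a degenerate horizon $F=F'=\varepsilon=0$, so $D=2W$ and $\Theta=2W+8\rho+e$. Using $(zE\varepsilon)'=E(8\rho+e)$, we find there
\begin{align}
(zE\Theta)'/E&=2W(\tfrac43+6p^2)+8\rho+(4p-\tfrac53)e\ ,\nonumber\\
\big(zEp(D-W)\big)'/E&=zWp'+pW(\tfrac43+6p^2)+p(8\rho+e)\ ,\\
(zEv)'/E&=v(6p^2+4p-\tfrac43)\ .\nonumber
\end{align}
Inserting these into (\ref{eq:Mgen}) gives
\begin{align}
\cM={}&\frac{\big[(2\kappa\rho+e)x-v\cJ j\big]^2}{2W}+\Big[6p^2(W+8\rho+e)-\tfrac53\kappa\rho+(\tfrac12-2p)e\Big]x^2\nonumber\\
&+12p(W+8\rho+e)\,xs-(1-4p)v\cJ\,xj+6Ws^2-\tfrac12V_2(s,j)\ .\label{eq:Mhor}
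\end{align}
The extremal values of (\ref{eq:explicit}) are
\[
p=\frac{2+\eta}{3(1+2\eta)}\ ,\qquad e=(16+8\eta)\rho\ ,\qquad V_{\gamma\gamma}=-(384+288\eta)\rho\ .
\]
They satisfy $pV_{\gamma\gamma}=-12p(8\rho+e)-4e$. With this relation, the expansion of (\ref{eq:Mext}) agrees term by term with (\ref{eq:Mhor}).

\end{document}
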